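\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R_{\geq 0}}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\down}{\downarrow}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\F}{\mathcal F}
\newcommand{\poly}{\operatorname{poly}}

\title{Stochastic Minimum-Norm Optimization\\ Without Constant-Factor Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
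\maketitle

\begin{abstract}
In \emph{stochastic minimum-norm optimization}, we commit to a solution before its independent
random costs are revealed, and we pay the expected value of a monotone, symmetric norm $f$ of the
cost vector. Ibrahimpur and Swamy (FOCS 2020) showed that $\E f(Y)\leq 28\,f(\E Y^\down)$, where
$Y^\down$ is the sorted cost vector, and built constant-factor approximation algorithms on this
inequality. They asked what the best constant is, whether the approximation factors can be brought
close to the deterministic ones, and whether the stochastic problems are strictly harder. We answer
the first question in full, and the other two for spanning trees and a broad class of problems in
which a solution is a set of elements.

\begin{itemize}[noitemsep]
\item We prove that $\E f(Y)\leq 2\,f(\E Y^\down)$, and that $2$ is the best possible constant.

\item We reduce stochastic to deterministic minimum-norm optimization with a loss of only $1+\ve$.
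For paths, perfect matchings, cuts, and Steiner trees, among others, any $\alpha$-approximation for
the deterministic problem yields a $(1+\ve)\alpha$-approximation for the stochastic one.

\item We give a deterministic PTAS for stochastic minimum-norm spanning tree and matroid basis,
for all norms and distributions. There is no FPTAS unless $\mathrm{P}=\mathrm{NP}$, although the
deterministic problem is solved exactly by the greedy algorithm.
\end{itemize}

The algorithms rest on a majorization theorem for random vectors. Once $\poly(1/\ve)$ coordinates
are held fixed, linear statistics of the remaining ones control the expectation of every monotone,
symmetric norm to within $1+\ve$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The costs in a combinatorial optimization problem are often known only through their distributions
at the time a decision is due. A solution then has a random cost vector, and we must decide how to
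aggregate its entries. Monotone, symmetric norms, proposed as objectives by Chakrabarty and
Swamy~\cite{CS19}, cover the usual choices: the sum, the maximum, the $\ell_p$ norms, and the
$\Top_\ell$ norms (the sum of the $\ell$ largest entries). They also cover any maximum of scaled
copies of these, so one norm can express several requirements at once.

Ibrahimpur and Swamy~\cite{IS20} introduced the problem of minimizing the \emph{expectation} of such
a norm $f$ when the cost vector $Y\in\Rp^m$ has independent coordinates. Their framework is founded
on the inequality
\begin{equation}\label{eq:IS}
f(\E Y^\down)\ \leq\ \E f(Y)\ \leq\ 28\,f(\E Y^\down),
\end{equation}
where $Y^\down$ lists the entries of $Y$ from largest to smallest. It shows that a solution is good
for $f$ as soon as all its expected $\Top_\ell$ norms are good. They applied it to load balancing,
and to spanning trees and matroid bases.

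Each step of this framework loses a constant factor, and the losses multiply. For spanning trees the
resulting guarantee is in the thousands, while the deterministic problem is solved exactly by a
minimum spanning tree. It was not known how much of this loss is real. Three of the questions that
close~\cite{IS20} concern this point. What is the best constant in~\eqref{eq:IS}, and could it be as
small as $2$? Can one obtain factors close to those for deterministic costs? Are the stochastic
problems strictly harder than the deterministic ones?

\paragraph{Our contributions.}
\emph{The best constant in~\eqref{eq:IS} is exactly $2$} (Theorem~\ref{thm:two}). The upper bound
also holds when the coordinates are negatively associated. It follows that matching all expected
$\Top_\ell$ norms of an optimal solution gives a $2$-approximation, and in general nothing better
(Corollary~\ref{cor:two}). This applies to every product distribution, including machine loads.

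To get below $2$ one needs other statistics. We show that if a constant number of coordinates are
held fixed, then the linear statistics $\sum_i\E(Y_i-t)^+$ of the remaining coordinates control
$\E f(Y)$ up to a factor $1+\ve$, for all norms at once (Theorem~\ref{thm:major}).

We use this for \emph{selection problems}. Here we are given a set $U$ of $n$ elements with
independent costs $X_e\geq 0$, and a family $\F\subseteq 2^U$ of feasible sets. The goal is to find
$S\in\F$ minimizing $\E f(X_S)$, where $X_S=(X_e)_{e\in S}$. \emph{Every such problem reduces, with a
loss of $1+\ve$, to polynomially many problems with $O(\ve^{-1}\log(n/\ve))$ linear budgets}
(Theorem~\ref{thm:reduction}). This has the following consequences.

\begin{itemize}[itemsep=0.25ex]
\item Suppose that an element can be replaced by a bundle of copies that must be bought together, as
is the case for paths, perfect matchings, cuts, and Steiner trees and forests. Then the stochastic
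problem is \emph{as easy to approximate as the deterministic one}, up to a factor $1+\ve$
(Theorem~\ref{thm:blackbox}). The deterministic algorithm is used as a black box.

\item Stochastic minimum-norm spanning tree and matroid basis admit a \emph{deterministic PTAS}
(Theorem~\ref{thm:matroid}). Without looking at the norm, the algorithm builds a polynomial-size list
of bases that contains a $(1+\ve)$-optimal basis for every norm. We also rule out an FPTAS unless
$\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). So here the stochastic problem is strictly harder
than the deterministic one, but only by an arbitrarily small factor.

\item Stochastic minimum-norm vertex cover has a $(2+\ve)$-approximation, which is optimal under the
Unique Games Conjecture. Stochastic minimum-norm perfect matching has a randomized
quasi-polynomial-time approximation scheme (Corollary~\ref{cor:apps}).
\end{itemize}

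We access $f$ only through a value oracle. In load balancing, each coordinate is a sum of job sizes,
so it is not a selection problem of polynomial size. Our reduction does not cover it, and we do not
address the question in~\cite{IS20} of a constant factor for general load balancing.

\paragraph{Related work.}
Stochastic load balancing was studied for the makespan in~\cite{KRT00,GKNS18}, for $\ell_p$ norms
in~\cite{Mol19}, and for general norms in~\cite{IS20,IS21,IS22}. Ibrahimpur's thesis~\cite{Ibr22}
develops the framework of~\cite{IS20} further and lowers its constants. To our knowledge, neither the
sharp constant in~\eqref{eq:IS} nor an approximation scheme for spanning trees was known.
Dimension-free estimates of $\E f(Y)$ that are close in spirit to~\eqref{eq:IS} appeared earlier in
Banach space theory, in work of Montgomery-Smith~\cite{MS02} and Junge~\cite{Jun06}.

Chen, Li, Rabani, and Zhang~\cite{CLRZ25} studied selection problems with deterministic costs. They
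reduce them to logarithmically many budgets at the price of a factor $4+\ve$, and they give an
$O(\log\log n)$-approximation for $s$--$t$ paths. The enumeration of monotone threshold sequences,
which both they and we use, comes from~\cite{CS19}.

Separating a few likely events from many unlikely ones, and replacing the latter by a Poisson law, is
a standard method that goes back to Le~Cam~\cite{LeC60}. Li and Yuan~\cite{LY13} used it for
stochastic optimization with sums of random variables. Approximation schemes are known for
\emph{maximizing} an expected maximum~\cite{SS21} or an expected $\Top_k$ norm~\cite{Liu26}. In those
problems the objective depends on one sum or on the largest entries, while a general norm can depend
on all scales of the cost vector together. For matroids, we combine the rounding theorem
of~\cite{LOSZ20}, in the form stated in~\cite{IS20}, with the familiar step of guessing the large
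elements~\cite{GRSZ14}.

\section{Technical overview and organization}\label{sec:overview}

\paragraph{The sharp constant (Section~\ref{sec:two}).}
It suffices to bound $\E\max_\ell\Top_\ell(Y)/A_\ell$, where $A_\ell=\E\Top_\ell(Y)$. A union bound
over $\ell$ is too wasteful to give $2$. Instead, we treat the maximizing index $\Lambda$ as a random
variable that may be correlated with $Y$ in any way. We then prove one inequality for the number of
coordinates above a single threshold (Lemma~\ref{lem:key}) and integrate it over the threshold. The
inequality has two correction terms. One pays for the fluctuations of large counts, and the other
pays for rare events. After integration they equal $\E[A_1/A_\Lambda]$ and $1-\E[A_1/A_\Lambda]$, so
they add up to $1$ whatever the law of $\Lambda$ is.

\paragraph{Majorization with loss $1+\ve$ (Section~\ref{sec:major}).}
Let $\theta$ be the threshold that a large constant number of coordinates exceed on average. Below
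$\theta$, counts are concentrated. Only constantly many coordinates are likely to exceed $\theta$,
and we hold these fixed. The other coordinates can then be replaced by a Poisson process. The gain is
that the expected norm of a Poisson process is a \emph{convex, symmetric} function of the list of its
possible values. Ordinary deterministic majorization therefore applies to it with no loss.

\paragraph{Algorithms (Sections~\ref{sec:reduction} and~\ref{sec:matroid}).}
We guess the fixed coordinates of an optimal solution and a coarse version of its linear statistics.
The resulting budget constraints describe the unit ball of a new monotone, symmetric norm, applied to
the list of all quantiles of the chosen elements. This gives the black-box reduction. The budgets
grow geometrically, so all but constantly many elements of the optimum use only a small total
fraction of them. This is what iterative rounding needs for matroids.

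\section{Preliminaries}\label{sec:prelims}

We write $[m]=\{1,\dots,m\}$ and $x^+=\max\{x,0\}$. All vectors and costs are nonnegative, and
``norm'' always means a monotone, symmetric norm. We scale $f$ so that $f(1,0,\dots,0)=1$, which
gives $\max_ix_i\leq f(x)\leq\sum_ix_i$. A norm on $\R^m$ is applied to a vector of any length by
keeping the $m$ largest entries, padding with zeros if necessary. This extension is again monotone,
symmetric, and convex, because $f$ is a supremum of nonnegative combinations of $\Top_\ell$
norms~\cite{CS19}. We write $(x,y)$ for the concatenation of $x$ and $y$. We use the identities
\begin{equation}\label{eq:dual}
\Top_\ell(x)=\min_{t\geq0}\Bigl(\ell t+\sum_i(x_i-t)^+\Bigr),\qquad
\sum_i(x_i-t)^+=\max_{\ell\geq0}\bigl(\Top_\ell(x)-\ell t\bigr),
\end{equation}
and the following classical fact.

\begin{lemma}[Majorization; see~\cite{MOA11}]\label{lem:maj}
Let $\Phi:\Rp^D\to\R$ be convex, symmetric, and non-decreasing in each coordinate. If
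$\Top_\ell(x)\leq\Top_\ell(y)$ for all $\ell\in[D]$, then $\Phi(x)\leq\Phi(y)$.
\end{lemma}

\paragraph{Profiles.}
A \emph{profile} is a step function $N:\Rp\to\Rp$ with finitely many steps and bounded support. The
profile of a vector $x$ is $N_x(t)=|\{i:x_i>t\}|$. For any profile $N$, let $v(N)\in\Rp^m$ be the
non-increasing vector with
\[
\Top_\ell(v(N))=\int_0^\infty\min\{\ell,N(t)\}\,dt\qquad(\ell\in[m]).
\]
It exists because the right side is concave and non-decreasing in $\ell$. Put $F(N)=f(v(N))$, so
that $F(N_x)=f(x)$.

\begin{claim}\label{clm:F}
If $N\leq\alpha N'+N''$ pointwise and $\alpha\geq1$, then $F(N)\leq\alpha F(N')+F(N'')$. Also
$F(N)\leq\int N$. In particular, $F$ is monotone and $|F(N)-F(N')|\leq\int|N-N'|$.
\end{claim}

\begin{proof}
We have $\min\{\ell,N\}\leq\alpha\min\{\ell,N'\}+\min\{\ell,N''\}$. As $v(N')$ and $v(N'')$ are both
sorted, $\Top_\ell(v(N))\leq\Top_\ell(\alpha v(N')+v(N''))$ for every $\ell$. Apply
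Lemma~\ref{lem:maj} and the triangle inequality. The second bound holds because $f\leq\Top_m$.
\end{proof}

\paragraph{Negative association.}
Random variables are \emph{negatively associated} if any two non-decreasing functions of disjoint
subsets of them have nonpositive covariance. Independent variables have this property. Let $N$ be a
sum of negatively associated indicators, and let $P$ be Poisson with the same mean. Then
\begin{equation}\label{eq:cx}
\E\varphi(N)\leq\E\varphi(P)\qquad\text{for every convex }\varphi.
\end{equation}
Indeed, replacing the indicators by independent copies can only increase $\E\varphi(N)$, by a theorem
of Shao~\cite{Shao00}. So can replacing each independent indicator by a Poisson variable with the
same mean.

\paragraph{Iterative rounding.}
We use the following result in Section~\ref{sec:matroid}.

\begin{theorem}[\cite{LOSZ20}; see {\cite[Theorem 3.6]{IS20}}]\label{thm:round}
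Let $z$ lie in the base polytope of a matroid and satisfy $Az\leq b$, where $A\geq0$. Suppose that
every column of $A$ in the support of $z$ has sum at most $\eta$. Then one can find in polynomial
time a basis $B$, contained in the support of $z$, with $A\chi^B\leq b+\eta\one$.
\end{theorem}

\section{Expectation of a monotone, symmetric norm: the sharp constant}\label{sec:two}

\begin{theorem}\label{thm:two}
Let $Y\in\Rp^m$ have integrable coordinates that are independent, or just negatively associated. For
every norm $f$,
\[
f(\E Y^\down)\ \leq\ \E f(Y)\ \leq\ 2\,f(\E Y^\down).
\]
No constant smaller than $2$ works for all $m$, even for independent coordinates.
\end{theorem}

\begin{corollary}\label{cor:two}
Let $Y$ be as above, and let $W\in\Rp^m$ be any integrable random vector. If
$\E\Top_\ell(Y)\leq\alpha\,\E\Top_\ell(W)$ for all $\ell\in[m]$, then
$\E f(Y)\leq2\alpha\,\E f(W)$ for every norm $f$. The constant $2$ is best possible.
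\end{corollary}

\begin{proof}
By Lemma~\ref{lem:maj} and Jensen's inequality,
$f(\E Y^\down)\leq\alpha f(\E W^\down)\leq\alpha\,\E f(W)$. For tightness, take $W$ to be the
deterministic vector $\E Y^\down$.
\end{proof}

The heart of the proof of Theorem~\ref{thm:two} is the following inequality for a single count.

\begin{lemma}\label{lem:key}
Let $N$ be a sum of negatively associated indicators. Put $c_\ell=\E\min\{N,\ell\}$ and
$q=c_1=\Pr[N\geq1]$. Let $\Lambda\in\{1,2,\dots\}$ and $G\in[0,1]$ be random variables that may
depend on $N$ in any way. Then
\[
\E\bigl[G\min\{N,\Lambda\}\bigr]\ \leq\ \E\bigl[(G+G^2)\,c_\Lambda\bigr]+q\,(1-\E G).
\]
\end{lemma}

We first prove the Poisson estimate that it needs. For $\mu>0$, define the convex, nonnegative
function
\[
\psi_\mu(d)=\max_{0\leq g\leq1}\Bigl(gd-\frac{\mu g^2}{2}\Bigr)
=\frac{(d^+)^2-((d-\mu)^+)^2}{2\mu}.
\]

\begin{claim}\label{clm:poisson}
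If $P,P'$ are independent and Poisson with mean $\mu$, then
$\E\psi_\mu(P-P')\leq(1-e^{-2\mu})/2$.
\end{claim}

\begin{proof}
By symmetry, $\E((P-P')^+)^2=\frac12\E(P-P')^2=\mu$. In the subtracted term, keep only the event
$P'=0$. This gives
\[
\E\psi_\mu(P-P')\leq\frac12-\frac{e^{-\mu}}{2\mu}\,\E((P-\mu)^+)^2.
\]
It remains to show that $\E((P-\mu)^+)^2\geq\mu e^{-\mu}$. Apply the Stein--Chen identity
$\E[(P-\mu)u(P)]=\mu\,\E[u(P+1)-u(P)]$ with $u(x)=(x-\mu)^+$. Let $k=\lfloor\mu\rfloor$, and keep
only the terms $P=k$ and $P=k+1$ on the right. We obtain
\[
\E((P-\mu)^+)^2\ \geq\ \mu e^{-\mu}\cdot\frac{\mu^k}{k!}\cdot
\Bigl((k+1-\mu)+\frac{\mu}{k+1}\Bigr).
\]
The factor $\mu^k/k!$ is at least $1$ because $\mu\geq k$. The last factor is at least
$\frac{k+1-\mu}{k+1}+\frac{\mu}{k+1}=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $N=\sum_iI_i$ and $\mu=\E N$; we may assume $\mu>0$. Define
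\[
R(k,\ell,g)=g\bigl(\min\{k,\ell\}-c_\ell\bigr)+qg-c_\ell\,g^2.
\]
The lemma says that $\E R(N,\Lambda,G)\leq q$. We bound $R(k,\ell,g)$ by a function of $k$ alone.

We have two lower bounds on $c_\ell$. The first is $c_\ell\geq q$. The second follows from negative
association:
\[
c_\ell\geq\E[N\one_{N\leq\ell}]=\sum_i\Pr[I_i=1,\ N-I_i<\ell]
\geq\sum_i\Pr[I_i=1]\,\Pr[N-I_i<\ell]\geq\mu\,\Pr[N<\ell].
\]

The first bound gives $R(0,\ell,g)\leq0$. Now let $k\geq1$. Since $R(k,\ell,g)\leq R(k,k,g)$ for
$\ell\geq k$, we may assume $\ell\leq k$. Let $N'$ be an independent copy of $N$. Then
\[
\min\{k,\ell\}-c_\ell=\E(\ell-N')^+\leq\E\bigl[(k-N')\one_{N'<\ell}\bigr].
\]
In the term $c_\ell g^2$, replace $c_\ell$ by the average of its two lower bounds. This gives
\[
R(k,\ell,g)\leq\E\Bigl[\one_{N'<\ell}\Bigl(g(k-N')-\frac{\mu g^2}{2}\Bigr)\Bigr]
+q\Bigl(g-\frac{g^2}{2}\Bigr)\leq\E\psi_\mu(k-N')+\frac q2.
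\]
As $\psi_\mu\geq0$ and $\Pr[N\geq1]=q$, it follows that
$\E R(N,\Lambda,G)\leq\E\psi_\mu(N-N')+q^2/2$.

Apply~\eqref{eq:cx} to $N$ and then to $N'$. By Claim~\ref{clm:poisson},
$\E\psi_\mu(N-N')\leq(1-e^{-2\mu})/2$. Also, \eqref{eq:cx} with $\varphi(x)=(1-x)^+$ gives
$1-q\leq e^{-\mu}$. Therefore
\[
\E R(N,\Lambda,G)\leq\frac{1-(1-q)^2}{2}+\frac{q^2}{2}=q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The left inequality is Jensen's. For the right one, let
$A_\ell=\E\Top_\ell(Y)=\Top_\ell(\E Y^\down)$. If $A_1=0$ there is nothing to prove, so scale $Y$ to
make $A_1=1$. Let $\Lambda$ be the first index $\ell\in[m]$ that maximizes $\Top_\ell(Y)/A_\ell$, and
let $G=1/A_\Lambda\in(0,1]$. By Lemma~\ref{lem:maj},
\[
f(Y)\leq G\,\Top_\Lambda(Y)\cdot f(\E Y^\down).
\]
Apply Lemma~\ref{lem:key} to $N=N_Y(t)$ for each $t\geq0$, always with this pair $(\Lambda,G)$, and
integrate over $t$. The quantities $\min\{N,\ell\}$, $c_\ell$, and $q$ integrate to $\Top_\ell(Y)$,
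$A_\ell$, and $A_1=1$, respectively. Hence
\[
\E[G\,\Top_\Lambda(Y)]\leq\E[(G+G^2)A_\Lambda]+(1-\E G)=(1+\E G)+(1-\E G)=2.
\]

For tightness, we adapt the usual extremal example for prophet inequalities. Fix an integer $K\geq2$
and let $m=K^2+1$. Let $Y_1$ equal $K$ with probability $1/K$ and $0$ otherwise, and let all other
coordinates equal $1/K$. Take $f(x)=\max\{\|x\|_\infty,\|x\|_1/K\}$. Then $f(Y)\geq1$ always, and
$f(Y)=K$ when $Y_1=K$, so $\E f(Y)\geq2-1/K$. On the other hand, $\E\|Y\|_\infty\leq1+1/K$ and
$\E\|Y\|_1=K+1$, so $f(\E Y^\down)=1+1/K$. The ratio tends to $2$ as $K$ grows.
\end{proof}

\section{\boldmath Stochastic majorization with loss $1+\ve$}\label{sec:major}

From now on, random vectors have independent coordinates, each with finite support and rational
probabilities. We assume that $\ve\leq1/10$ and that $1/\ve$ is an integer, and we set
\[
L_0=8/\ve^4,\qquad L=L_0/\ve,\qquad\delta=\ve/(L+1).
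\]
We write $A\lesssim B$ if $A\leq(1+O(\ve))B$, where the implied constant is absolute. For a random
vector $Y$, define
\[
\nu_Y(t)=\sum_i\Pr[Y_i>t],\qquad
\pi_Y(t)=\sum_i\E(Y_i-t)^+=\int_t^\infty\nu_Y,\qquad
\theta_Y=\min\{t\geq0:\nu_Y(t)\leq L\}.
\]
Call a random variable \emph{$\theta$-light} if it exceeds $\theta$ with probability at most
$\delta$.

\begin{theorem}\label{thm:major}
Let $Y$ be a random vector, let $\theta=\theta_Y$, and let $Q$ be the set of coordinates of $Y$ that
are not $\theta$-light, so that $|Q|\leq L/\delta$. Write $Y=(Y_Q,Y')$. Let $Z$ be a random vector,
independent of $Y_Q$, whose coordinates are $\theta$-light. Suppose that, for some $s\geq0$,
\[
\pi_Z(t)\leq\pi_{Y'}(t)+s\qquad\text{for all }t\geq0.
\]
Then $\E f(Y_Q,Z)\lesssim\E f(Y)+s$ for every norm $f$.
\end{theorem}

Some lightness condition is necessary. A single coordinate equal to $1$ has the same function $\pi$
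as $n$ independent indicators of mean $1/n$, but the expected maxima are $1$ and about $1-1/e$.

We begin with a bound on the part of $Y$ above $\theta_Y$.

\begin{claim}\label{clm:head}
$\pi_Y(\theta_Y)\leq(L+1)\,\E f(Y)$.
\end{claim}

\begin{proof}
For $t\geq\theta_Y$ we have $\nu_Y(t)\leq L$, and so
$\Pr[\max_iY_i>t]\geq1-e^{-\nu_Y(t)}\geq\frac{\nu_Y(t)}{1+\nu_Y(t)}\geq\frac{\nu_Y(t)}{L+1}$.
Integrate over $t$ and use $\max_iY_i\leq f(Y)$.
\end{proof}

\subsection{Replacing large counts by their means}

For a random profile $N$ with mean $\nu$, let $N^\theta$ be the random profile that equals $\nu$ on
$[0,\theta)$ and $N$ on $[\theta,\infty)$.

\begin{lemma}\label{lem:smooth}
Let $N$ be a non-increasing random profile whose jumps lie in a fixed finite set. Suppose that $N(t)$
has mean $\nu(t)$ and variance at most $\nu(t)$. Let $W$ be a fixed profile, and let $w\geq0$ be a
number such that $W\geq w$ and $w+\nu\geq L_0$ on $[0,\theta)$. Then
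\[
(1-3\ve)\,\E F(W+N^\theta)\ \leq\ \E F(W+N)\ \leq\ (1+4\ve)\,\E F(W+N^\theta).
\]
\end{lemma}

\begin{proof}
Let $H=W+N^\theta$ and $\rho=(w+\nu)\one_{[0,\theta)}$. Then $\rho$ is deterministic and
$\rho\leq H$, so $F(\rho)\leq\E F(H)$.

For $j\geq0$, let $\rho_j=L_0(1+\ve)^j$ and $I_j=\{t<\theta:\rho_j\leq\rho(t)<\rho_{j+1}\}$. These
intervals partition $[0,\theta)$. The fixed jump points cut each nonempty $I_j$ into finitely many
pieces. Choose $t_j'$ in the first piece and $t_j''$ in the last, and define
\[
\Delta=\max_j\ \max_{t\in\{t_j',t_j''\}}\frac{|N(t)-\nu(t)|}{\rho_j}
\]
(with $\Delta=0$ if $\theta=0$). The variance bound gives
$\E\Delta^2\leq\sum_j2(1+\ve)/\rho_j\leq8/(\ve L_0)=\ve^3$. Hence $\Pr[\Delta>\ve]\leq\ve$ and
$\E[\Delta\one_{\Delta>\ve}]\leq\ve^2$. On $I_j$ we have $N(t_j'')\leq N(t)\leq N(t_j')$, and $\nu$
varies by at most $\ve\rho_j$. So
\[
|N-N^\theta|\leq(\ve+\Delta)\rho\qquad\text{everywhere}.
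\]

If $\Delta\leq\ve$, then $(1-2\ve)H\leq W+N\leq(1+2\ve)H$. In all cases,
$W+N\leq(1+\ve)H+(1+\Delta)\rho$ and $H\leq(W+N)+\rho$. By Claim~\ref{clm:F},
\begin{align*}
F(W+N)&\leq(1+2\ve)F(H)+\one_{\Delta>\ve}\,(1+\Delta)F(\rho),\\
F(H)&\leq F(W+N)/(1-2\ve)+\one_{\Delta>\ve}\,F(\rho).
\end{align*}
Take expectations and use $F(\rho)\leq\E F(H)$.
\end{proof}

\subsection{Passing to a Poisson process}

For a random vector $Z$, let $\Pi_Z$ be the profile of a random multiset in which each value $v>0$
occurs a Poisson number of times, with mean $\sum_j\Pr[Z_j=v]$, independently over $v$. Both $N_Z$
and $\Pi_Z$ have mean $\nu_Z$ and variance at most $\nu_Z$.

\begin{lemma}\label{lem:poisson}
Let all coordinates of $Z$ be $\theta$-light, and let $W$ be a fixed profile with $W\geq L_0$ on
$[0,\theta)$. Then
\[
\E F(W+N_Z)\lesssim\E F(W+\Pi_Z)+\delta\pi_Z(\theta),\qquad
\E F(W+\Pi_Z)\lesssim\E F(W+N_Z)+\delta\pi_Z(\theta).
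\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth} with $w=L_0$ and Claim~\ref{clm:F}, it suffices to couple $N_Z^\theta$ and
$\Pi_Z^\theta$ so that $\E\int|N_Z^\theta-\Pi_Z^\theta|\leq\delta\pi_Z(\theta)$. The two profiles
agree on $[0,\theta)$. On $[\theta,\infty)$ they depend only on the values that exceed $\theta$.

Treat each coordinate $j$ independently, and let $p=\Pr[Z_j>\theta]\leq\delta$; assume $p>0$. Draw an
i.i.d.\ sequence from the law of $Z_j$ conditioned on $Z_j>\theta$. For $N_Z$, use its first $B$
terms, where $B$ is Bernoulli with mean $p$. For $\Pi_Z$, use its first $P$ terms, where $P$ is
Poisson with mean $p$. Choose $(B,P)$ independently of the sequence, using the monotone coupling, so
that $\E|B-P|=2(e^{-p}-1+p)\leq p^2$. The contribution of $j$ to the expected integral is then at most
\[
p^2\,\E[Z_j-\theta\mid Z_j>\theta]=p\,\E(Z_j-\theta)^+\leq\delta\,\E(Z_j-\theta)^+.
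\]
Sum over $j$.
\end{proof}

For Poisson processes, majorization holds with no multiplicative loss.

\begin{lemma}\label{lem:schur}
Let $s\geq0$, and suppose that $\pi_Z(t)\leq\pi_{Z'}(t)+s$ for all $t\geq0$. Then, for every fixed
vector $y$, we have $\E F(N_y+\Pi_Z)\leq\E F(N_y+\Pi_{Z'})+s$.
\end{lemma}

\begin{proof}
Let $M$ be a common denominator of all the probabilities. Describe each coordinate of $Z$ by a list
of $M$ equally likely values, and concatenate these lists into a vector $x$. Obtain $x'$ from $Z'$ in
the same way. Pad both vectors with zeros to a common length $D$, and sort $x'$ in non-increasing
order.

Let $P_1,\dots,P_D$ be independent Poisson variables with mean $1/M$. For $u\in\Rp^D$, let $\Phi(u)$
be the expected $f$-norm of the vector that consists of $y$ and $P_i$ copies of $u_i$ for each $i$.
For fixed $(P_i)$, this norm is convex and non-decreasing in $u$. The $P_i$ are exchangeable, so
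$\Phi$ is also symmetric. The two expectations in the lemma are $\Phi(x)$ and $\Phi(x')$.

We have $\sum_i(x_i-t)^+=M\pi_Z(t)$, and likewise for $x'$. So~\eqref{eq:dual} gives
$\Top_\ell(x)\leq\Top_\ell(x')+Ms=\Top_\ell(x'+Mse_1)$ for all $\ell\in[D]$. By Lemma~\ref{lem:maj}
and the triangle inequality,
\[
\Phi(x)\leq\Phi(x'+Mse_1)\leq\Phi(x')+Ms\,\E P_1=\Phi(x')+s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:major}]
Let $V=L_0\one_{[0,\theta)}$, the profile of $L_0$ copies of $\theta$, and let $W=N_{Y_Q}+V$.
Conditioned on $Y_Q$, the function $W$ is the profile of a fixed vector, and $W\geq L_0$ on
$[0,\theta)$. Apply Lemma~\ref{lem:poisson} to $Z$, then Lemma~\ref{lem:schur}, then
Lemma~\ref{lem:poisson} to $Y'$, and average over $Y_Q$:
\begin{align*}
\E f(Y_Q,Z)\leq\E F(W+N_Z)&\lesssim\E F(W+\Pi_Z)+\delta\pi_Z(\theta)\\
&\leq\E F(W+\Pi_{Y'})+s+\delta\pi_Z(\theta)\\
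&\lesssim\E F(W+N_{Y'})+s+\delta\pi_Z(\theta)+\delta\pi_{Y'}(\theta).
\end{align*}
By Claim~\ref{clm:head}, $\delta\pi_{Y'}(\theta)\leq\ve\,\E f(Y)$. Hence also
$\delta\pi_Z(\theta)\leq\ve\,\E f(Y)+\ve s$.

It remains to remove the padding from $W+N_{Y'}=V+N_Y$. On $[0,\theta)$ we have $\nu_Y>L=L_0/\ve$,
so $V\leq\ve N_Y^\theta$. Two applications of Lemma~\ref{lem:smooth} with $w=0$ now give
\[
\E F(V+N_Y)\lesssim\E F(V+N_Y^\theta)\leq(1+\ve)\,\E F(N_Y^\theta)\lesssim\E F(N_Y)=\E f(Y).\qedhere
\]
\end{proof}

\subsection{Evaluating the objective}

Our algorithms end by comparing candidate solutions. This can be done deterministically.

\begin{lemma}\label{lem:eval}
Let $Y$ have at most $n$ coordinates, each taking at most $M$ values. We can compute $\E f(Y)$ to
within a factor $1\pm O(\ve)$ using $(nM+1)^{\poly(1/\ve)}$ arithmetic operations and oracle calls.
\end{lemma}

\begin{proof}
Let $\theta=\theta_Y$, $N=N_Y$, and $L'=L(L+1)/\ve$. By Lemma~\ref{lem:smooth} with $W=0$ and $w=0$,
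it suffices to estimate $\E F(N^\theta)$. The profile $N^\theta$ is determined by the coordinates that
exceed $\theta$ and their values. We enumerate the at most $(nM+1)^{L'}$ such outcomes with
$N(\theta)\leq L'$, and so compute $\E[F(N^\theta)\one_{N(\theta)\leq L'}]$ exactly.

To bound the remainder, note that
$F(N^\theta)\leq F(\nu_Y\one_{[0,\theta)})+\sum_i(Y_i-\theta)^+$. The first term is deterministic and
at most $\E F(N^\theta)$, and $\Pr[N(\theta)>L']\leq L/L'$. If $Y_i>\theta$ and $N(\theta)>L'$, then
at least $L'$ other coordinates exceed $\theta$. This event is independent of $Y_i$ and has
probability at most $L/L'$. So the remainder is at most
$\frac{L}{L'}\bigl(\E F(N^\theta)+\pi_Y(\theta)\bigr)$, which is $O(\ve)\,\E f(Y)$ by
Claim~\ref{clm:head}.
\end{proof}

\section{Reduction to deterministic optimization}\label{sec:reduction}

Consider a selection problem $(U,\F)$ with $|U|=n\geq2$. Each $X_e$ is given by a list of rational
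values and probabilities. We assume that every feasible set contains an element with $\E X_e>0$. In
each of our applications this can be checked by running a deterministic algorithm on the weights
$\E X_e$, and if it fails we obtain a solution of cost zero.

\subsection{Discretizing the distributions}

Let $K=n/\ve$ and $M=K^2$. Write $X_e=q_e(\omega_e)$, where $q_e$ is non-increasing and the
$\omega_e$ are independent and uniform on $(0,1]$. Split $(0,1]$ into $M$ equal intervals, and let
$x_{e,i}$ be the average of $q_e$ over the $i$th one. Set $\widetilde X_e=x_{e,i}$ when $\omega_e$
lies in that interval.

\begin{lemma}\label{lem:discrete}
$\E f(\widetilde X_S)\leq\E f(X_S)\lesssim\E f(\widetilde X_S)$ for every $S\subseteq U$ and every
norm $f$.
\end{lemma}

\begin{proof}
The first inequality is Jensen's. For the second, call $e$ \emph{extreme} if $\omega_e\leq1/K$; this
range consists of the first $K$ intervals. Let
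$h_e=\E[X_e\one_{e\text{ extreme}}]=\E[\widetilde X_e\one_{e\text{ extreme}}]$. Let
$\widetilde X'_e$ be $0$ if $e$ is extreme, and $\widetilde X_e$ otherwise. The oscillations of $q_e$
on the remaining intervals add up to at most $q_e(1/K)\leq K\,\E X_e$. So
$\E[|X_e-\widetilde X_e|\one_{e\text{ not extreme}}]\leq\E X_e/K$. Since
$\E X_e=\E\widetilde X_e\leq\E f(\widetilde X_S)$ for $e\in S$, the triangle inequality gives
\[
\E f(X_S)\leq\E f(\widetilde X'_S)+\sum_{e\in S}h_e+\ve\,\E f(\widetilde X_S).
\]

With probability at least $1-\ve$, no element of $S$ is extreme. Conditioned on this event, the
$\widetilde X_e$ are independent and stochastically dominate the $\widetilde X'_e$. So the event
contributes at least $(1-\ve)\E f(\widetilde X'_S)$ to $\E f(\widetilde X_S)$. For each $e\in S$, the
event that $e$ is the only extreme element of $S$ contributes at least $(1-\ve)h_e$. These events are
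disjoint. Hence $\E f(\widetilde X'_S)+\sum_{e\in S}h_e\leq\E f(\widetilde X_S)/(1-\ve)$, and the
lemma follows.
\end{proof}

We therefore assume from now on that $X_e$ is uniform on the list $x_{e,1},\dots,x_{e,M}$.

\subsection{From the norm to linear budgets}

A \emph{guess} consists of the following data.
\begin{itemize}[noitemsep]
\item A positive number $a\in\{\E X_e:e\in U\}$. It determines the budgets $b_j=\ve a(1+\ve)^j$ for
$j=0,\dots,J$, where $J$ is the first index with $b_J\geq na$.
\item A threshold $\theta$, equal to $0$ or to some $x_{e,i}$, and a set $Q\subseteq U$ with
$|Q|\leq L/\delta$.
\item Thresholds $t_0\geq\dots\geq t_J$ from the grid
$\Gamma=\{0\}\cup\{(\ve a/n)(1+\ve)^i:0\leq i\leq I\}$, where $I$ is the first index for which the
grid reaches $Ma$.
\end{itemize}
Both $I$ and $J$ are $O(\ve^{-1}\log(n/\ve))$, and there are $2^{O(I+J)}$ monotone sequences
$(t_j)$. So there are $n^{\poly(1/\ve)}$ guesses, and they do not depend on $f$. An element $e$ is
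\emph{allowed} by a guess if $e\in Q$, or if $X_e$ is $\theta$-light and $\E X_e\leq a$. For
$\alpha\geq1$, a set $S\in\F$ is \emph{$\alpha$-admissible} if all its elements are allowed and
\begin{equation}\label{eq:adm}
\sum_{e\in S\setminus Q}\E\,(X_e/\alpha-t_j)^+\leq b_j\qquad\text{for }j=0,\dots,J.
\end{equation}

\begin{theorem}\label{thm:reduction}
For every $S^*\in\F$ there is a guess with the following two properties.
\begin{enumerate}[(a),noitemsep]
\item The set $S^*$ is $1$-admissible.
\item For every $\alpha\geq1$, every $\alpha$-admissible set $S$ satisfies
$\E f(X_S)\lesssim\alpha\,\E f(X_{S^*})$ for all norms $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y=X_{S^*}$, $a=\max_{e\in S^*}\E X_e$, and $\theta=\theta_Y$. Let $Q$ be the set of elements of
$S^*$ that are not $\theta$-light, and write $\pi^*$ for $\pi_{X_{S^*\setminus Q}}$. No coordinate of
$Y$ exceeds $Ma$, so $\pi^*$ vanishes at the top of the grid. Let $t_j$ be the smallest grid point
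with $\pi^*(t_j)\leq b_j$. Then (a) holds.

For (b), let $T=X_{S\setminus Q}/\alpha$ and fix $t\geq0$. Let $t'$ be the smallest grid point that is
at least $t$, or the top of the grid if there is none. In both cases
\[
t'\leq(1+\ve)t+\ve a/n\qquad\text{and}\qquad\pi^*(t')\leq\pi^*(t).
\]
Let $j$ be the first index with $\pi^*(t')\leq b_j$; it exists because $\pi^*(0)\leq na$. Then
$t_j\leq t'$ and $b_j\leq(1+\ve)\pi^*(t')+\ve a$. As $T$ has at most $n$ coordinates,
\[
\pi_T((1+\ve)t)\leq\pi_T(t')+\ve a\leq b_j+\ve a\leq(1+\ve)\pi^*(t)+2\ve a.
\]
Thus $Z=T/(1+\ve)$ satisfies $\pi_Z(t)\leq\pi^*(t)+2\ve a$ for all $t\geq0$. Its coordinates are
$\theta$-light and independent of $X_Q$. Since $a\leq\E f(Y)$, Theorem~\ref{thm:major} gives
\[
\E f(X_S)\leq\alpha(1+\ve)\,\E f(X_Q,Z)\lesssim\alpha\bigl(\E f(Y)+2\ve a\bigr)
\lesssim\alpha\,\E f(Y).\qedhere
\]
\end{proof}

So it suffices to have a procedure that, given a guess, finds an $\alpha$-admissible set whenever a
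$1$-admissible set exists. We run it on all guesses and choose the best output using
Lemma~\ref{lem:eval}. After rescaling $\ve$, this is a $(1+\ve)\alpha$-approximation algorithm.

\subsection{Using a deterministic algorithm as a black box}

\begin{definition}
A selection problem is \emph{replicable} if, given an instance $(U,\F)$ and an integer $M$, we can
build an instance $(\widehat U,\widehat\F)$ of the same problem in time polynomial in $M$ and the
input size, with the following properties. The set $\widehat U$ consists of $M$ copies of each
$e\in U$ and some dummy elements, and:
\begin{enumerate}[(i),noitemsep]
\item for every $S\in\F$, some $\widehat S\in\widehat\F$ contains no copy of an element outside $S$;
\item from every $\widehat S\in\widehat\F$ we can compute in polynomial time a set $S\in\F$ such that
$\widehat S$ contains all copies of all elements of $S$.
\end{enumerate}
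\end{definition}

For $s$--$t$ paths, Steiner trees, and Steiner forests, subdivide every edge into $M$ edges. For
$s$--$t$ cuts, use $M$ parallel edges. For perfect matchings, replace an edge by a path of $2M-1$
edges, whose odd edges are the copies and whose even edges are dummies. A perfect matching uses
either all the odd edges of this path or all the even ones. So all these problems are replicable.

\begin{theorem}\label{thm:blackbox}
Suppose that a replicable problem has a polynomial-time $\alpha(n)$-approximation for deterministic
weights and arbitrary norms. Then, for every fixed $\ve>0$, its stochastic version has a
polynomial-time $(1+\ve)\,\alpha(\widehat n)$-approximation. Here $\widehat n$ is the size of the
replicated ground set, which is polynomial in the input size and $1/\ve$.
\end{theorem}

\begin{proof}
Fix a guess and write $\alpha=\alpha(\widehat n)$. On $\R^{\widehat U}$, define the explicit norm
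\[
g(x)=\max_{1\leq\ell\leq\widehat n}\ \max_{0\leq j\leq J}\ \frac{\Top_\ell(x)}{\ell t_j+Mb_j}.
\]
By~\eqref{eq:dual}, for any $\beta>0$ we have $g(x)\leq\beta$ if and only if
$\sum_i(x_i/\beta-t_j)^+\leq Mb_j$ for all $j$.

Replicate the instance. For each allowed $e\notin Q$, give its copies the weights
$x_{e,1},\dots,x_{e,M}$. Give weight $0$ to the dummies and to the copies of elements of $Q$. Give
all remaining copies a weight $\Omega$ with $g(\Omega,0,\dots,0)>\alpha$.

If a $1$-admissible set exists, then by (i) this deterministic instance has optimum at most $1$. The
algorithm then returns a solution $\widehat S$ whose weight vector has $g$-norm at most $\alpha$. The
set $S$ obtained from $\widehat S$ by (ii) contains only allowed elements and
satisfies~\eqref{eq:adm}. So it is $\alpha$-admissible, and Theorem~\ref{thm:reduction} applies.
\end{proof}

Deterministic weights are a special case of random ones. So, for replicable problems, the
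deterministic and stochastic versions have the same approximation threshold whenever either has a
constant one. Theorem~\ref{thm:blackbox} also extends the $O(\log\log n)$-approximation
of~\cite{CLRZ25} for $s$--$t$ paths to random costs.

One can also work with the budgets directly. For a given guess and an allowed element $e$, let
\begin{equation}\label{eq:A}
A_{je}=\E(X_e-t_j)^+/b_j\quad\text{if }e\notin Q,\qquad A_{je}=0\quad\text{if }e\in Q.
\end{equation}
A feasible set $S$ of allowed elements is $1$-admissible exactly when $A\chi^S\leq\one$. It is
$\alpha$-admissible if $A\chi^S\leq\alpha\one$, because $(x/\alpha-t)^+\leq(x-t)^+/\alpha$ for
$\alpha\geq1$.

\begin{corollary}\label{cor:apps}
Fix $\ve>0$. Stochastic minimum-norm vertex cover has a polynomial-time $(2+\ve)$-approximation.
Stochastic minimum-norm perfect matching has a randomized $(1+\ve)$-approximation that runs in time
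$n^{O_\ve(\log n)}$ times a polynomial in the input size.
\end{corollary}

\begin{proof}
For vertex cover, find a fractional cover $z$, supported on the allowed vertices, with $Az\leq\one$.
The set $\{e:z_e\geq1/2\}$ is $2$-admissible.

For matchings, we use the standard encoding of several budgets in one number~\cite{PY00}. Discard
the edges that are not allowed or have some $A_{je}>1$, and let
$A'_{je}=\lfloor A_{je}\,n/\ve\rfloor$. Write each column of $A'$ as an integer in base $n^2/\ve+1$,
so that no carries occur when columns are added. For each target vector in
$\{0,\dots,n/\ve\}^{J+1}$, look for a perfect matching of exactly that weight. The algorithm
of~\cite{MVV87} does this in randomized time $(n/\ve)^{O(J)}$. A $1$-admissible matching meets one of
the targets, and any matching $S$ that meets a target has $A\chi^S\leq(1+\ve)\one$.
\end{proof}

Under the Unique Games Conjecture, the factor $2$ for vertex cover cannot be improved even for unit
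weights and the $\ell_1$ norm~\cite{KR08}.

\section{Spanning trees and matroid bases}\label{sec:matroid}

Now let $\F$ be the set of bases of a matroid on $U$, given by an independence oracle. Spanning trees
are the bases of a graphic matroid. The black-box reduction does not help here, since a matroid
cannot force a bundle of copies to be chosen together. We round a linear program instead.

\begin{theorem}\label{thm:matroid}
Stochastic minimum-norm matroid basis has a deterministic $(1+\ve)$-approximation that runs in time
$n^{\poly(1/\ve)}$ times a polynomial in the input size. Moreover, in the same time and without access
to $f$, we can compute a list of bases with the following property. For every basis $B^*$, some $B$
in the list satisfies $\E f(X_B)\leq(1+\ve)\,\E f(X_{B^*})$ for all norms $f$ simultaneously.
\end{theorem}

\begin{proof}
Fix a guess for which a $1$-admissible basis $B^*$ exists, and let $A$ be the matrix in~\eqref{eq:A}.
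We find a $(1+\ve)$-admissible basis.

Call row $j$ \emph{low} if $b_j<4a/\ve^2$. The number of low rows is
$\kappa=O(\ve^{-1}\log(1/\ve))$. Every allowed $e\notin Q$ has $\E X_e\leq a$, and the budgets grow
geometrically. So in each column the other rows sum to at most
\[
a\cdot\frac{\ve^2}{4a}\cdot\frac{1+\ve}{\ve}\leq\frac\ve2.
\]
Call an allowed element \emph{big} if its column sum exceeds $\ve$. The low rows of such a column sum
to more than $\ve/2$. Since $A\chi^{B^*}\leq\one$, the basis $B^*$ has at most $2\kappa/\ve$ big
elements. We try all sets $R$ of at most this many big elements; consider the correct one.

Let $A'$ be $A$ with the columns of $R$ set to zero. Find a point $z$ in the base polytope such that
$A'z\leq\one-A\chi^R$, and such that $z$ is supported on $R$ and the allowed elements that are not
big. This linear program is feasible, as $\chi^{B^*}$ shows, and it can be solved by the ellipsoid
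method. All columns of $A'$ in the support of $z$ have sum at most $\ve$. Theorem~\ref{thm:round}
gives a basis $B$ in the support of $z$ with
\[
A\chi^B\leq A'\chi^B+A\chi^R\leq(1+\ve)\one.
\]
So $B$ is $(1+\ve)$-admissible.

The list consists of the bases found over all guesses and all sets $R$. It has the stated property by
Lemma~\ref{lem:discrete} and Theorem~\ref{thm:reduction}, after rescaling $\ve$. Given $f$, we select
a basis from the list using Lemma~\ref{lem:eval}.
\end{proof}

With deterministic weights, the greedy basis is optimal for every norm. With random weights, even the
simplest case is hard.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, stochastic minimum-norm spanning tree has no FPTAS. This holds even
when $f=\ell_\infty$ and the graph is a path with every edge doubled.
\end{theorem}

\begin{proof}
We reduce from maximum cut in a graph $(V,E)$ with $|V|=k$. For each $v\in V$, the doubled path has a
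pair of parallel edges with costs $X_{v,+1}$ and $X_{v,-1}$. A spanning tree is then a sign vector
$s\in\{\pm1\}^V$, which we view as a cut.

List both orientations of all edges of $E$ as ordered pairs, indexed by $r=1,\dots,R$, where
$R=2|E|$. Let $\sigma_{v,r}$ be $1$ if $v$ is the first vertex of pair $r$, $-1$ if it is the second,
and $0$ otherwise. Set $\eta=1/(4kR)$ and $c_r=1-2\eta(R+1-r)$. Define $y_1=0$ and
$y_{r+1}=y_r+c_r^{-k}$. Since $c_r^k\geq1/2$, we have $y_{R+1}\leq2R$. For $\xi\in\{\pm1\}$, let
$X_{v,\xi}$ be supported on $\{y_1,\dots,y_{R+1}\}$, with
\[
\Pr[X_{v,\xi}\leq y_r]=c_r(1+\eta\,\xi\,\sigma_{v,r})\qquad(r=1,\dots,R).
\]
The right side lies in $[c_r-\eta,c_r+\eta]$, so it is non-decreasing in $r$ and lies in $[0,1]$. All
these numbers have polynomial bit length. The cost of $s$ is
\begin{align*}
\E\max_vX_{v,s_v}
&=\sum_{r=1}^Rc_r^{-k}\Bigl(1-\prod_v\Pr[X_{v,s_v}\leq y_r]\Bigr)\\
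&=y_{R+1}-\sum_{uv\in E}\bigl[(1+\eta s_u)(1-\eta s_v)+(1+\eta s_v)(1-\eta s_u)\bigr]\\
&=y_{R+1}-R+2\eta^2|E|-4\eta^2\cdot|\{uv\in E:s_u\neq s_v\}|.
\end{align*}
Every cost is at most $2R$, and distinct cut sizes give costs that differ by at least $4\eta^2$. So a
$(1+\eta^2/R)$-approximate tree yields a maximum cut, and $R/\eta^2$ is polynomially bounded.
\end{proof}

\section{Conclusions and discussion}\label{sec:concl}

Expected $\Top_\ell$ norms determine the expectation of a monotone, symmetric norm up to a factor of
exactly $2$. Holding a constant number of coordinates fixed and using the statistics
$\sum_i\E(Y_i-t)^+$ reduces this factor to $1+\ve$. As a result, independent random costs do not
change the approximation threshold of matroid bases or of replicable selection problems.

We have not optimized the exponent $\poly(1/\ve)$ in our running times, and it would be good to know
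its true order for spanning trees. For replicable problems, the remaining difficulty lies entirely in
the deterministic case; minimum-norm perfect matching is a natural target. Finally,
Theorems~\ref{thm:two} and~\ref{thm:major} apply to machine loads, since these are independent. To
use the second one for load balancing, one would have to control $\sum_i\E(Y_i-t)^+$ for many
thresholds $t$ at once when each $Y_i$ is a sum of job sizes.

\end{document}
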